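\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheoremstyle{claimstyle}{}{}{\normalfont}{}{\itshape}{.}{ }{\thmnote{#3}}
\theoremstyle{claimstyle}
\newtheorem*{varclaim}{}
\newenvironment{claim}[1][Claim]{\begin{varclaim}[#1]}{\end{varclaim}}
\newenvironment{subproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\jul}{\mathcal J}
\newcommand{\conical}{\Lambda_c}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Line fields on the conical set]
{A short proof of the absence of line fields\\ on the conical set of an Ahlfors islands map}
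\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Rempe proved that linear torus endomorphisms and flexible Latt\`es
maps are the only non-elementary Ahlfors islands maps with an invariant line
field on the conical Julia set. We give a short, self-contained proof that uses
neither periodic points nor Poincar\'e functions.

A local argument shows that the region where the line field can be straightened
never meets the boundary of the domain of the map. Zalcman's lemma then gives a
straightening map on the whole plane, and this map is doubly periodic.
\end{abstract}

\maketitle

%***********************************************
\section{Introduction}

A \emph{line field} on a Riemann surface assigns, measurably, a real tangent
line to each point of a set of positive area. It is \emph{invariant} under a
holomorphic map if it equals its own pullback. Conjecturally, a rational map
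with an invariant line field on its Julia set must be a flexible Latt\`es map.
The question is closely tied to the density of hyperbolicity; see
\cite{mss,mcm}.

The answer is known on the \emph{conical set} $\conical(f)$. This consists of
the Julia points at which iterates of bounded degree magnify arbitrarily small
neighborhoods to a fixed size. McMullen \cite{mcm} treated rational maps. After
partial results of Graczyk, Kotus and \'Swi\k{a}tek \cite{gks}, Rempe and van
Strien \cite{rvs} treated transcendental meromorphic functions. The proofs in
\cite{mcm,rvs} are based on orbifolds.

Martin and Mayer \cite{mm} found a more elementary proof for rational maps, and
Mayer and Rempe \cite{mr} carried it over to Epstein's \emph{Ahlfors islands
maps}. Such a map $f:W\to X$ is defined on an open subset $W$ of a compact
Riemann surface $X$, and behaves at each point of $\partial W$ much as a
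meromorphic function does at an essential singularity. Rational maps,
transcendental meromorphic functions and the finite-type maps of \cite{ep} are
all examples. Precise definitions are in Sections \ref{sec:islands} to
\ref{sec:flat}. The purpose of this note is to give a simpler proof of the
following result, which is \cite[Theorem 1.1]{mr}.

\begin{thm}[Mayer, Rempe]\label{thm:main}
Let $f:W\to X$, $W\subset X$, be a non-elementary Ahlfors islands map with an
invariant line field supported on $\conical(f)$. Then $W=X$, and $f$ is a linear
endomorphism of a torus or a flexible Latt\`es map of the sphere.
\end{thm}

The proof in \cite{mr}, which is the work closest to ours, studies the
Poincar\'e function of a repelling cycle. It needs the density of such cycles,
or a separate construction of one. It also needs the behavior of $f$ at the
boundary to pass to the iterates and to the Poincar\'e function. One then shows
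that this function is defined on the whole plane, identifies it from the list
of discrete groups of plane isometries, and returns from an iterate of $f$ to
$f$ itself.

We avoid all of these steps. Call a holomorphic map from a plane domain to $X$
\emph{flat} if it pulls the line field back to the horizontal one. The proof has
three parts.
\begin{enumerate}
\item Rescaling at a conical point produces a flat map.
\item No flat map takes a value in $\partial W$.
\item Hence a flat map can be composed with every iterate of $f$, and Zalcman's
lemma gives a flat map on all of $\C$. It is doubly periodic, and it
semiconjugates an affine map to $f$.
\end{enumerate}
The new point is (2). Its proof is local, involves no iterates of $f$, and rests
on the fact that two affine maps commute up to a translation. Apart from
Zalcman's lemma, we use only textbook analysis.

\medskip

Several ideas come from earlier work. Part (1) is the usual blow-up at a density
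point \cite{mcm,h,mm}; we include a full proof. The affine symmetries of a flat
map, and the conclusion by way of an automorphic function, are taken from
\cite{mm,mr}. The use of the Casorati--Weierstrass property to rule out analytic
continuation is from \cite{mr}. The commutator argument in (2) is a local form
of the classical proof that a discrete affine group containing a contraction has
no translations \cite[\S5.1]{beardon}. Non-commuting affine maps also serve to
recognize exceptional maps in \cite{bghr}. Schwick \cite{schwick} used Zalcman's
lemma to simplify the proof that repelling cycles are dense.

The paper \cite{mr} contains a second theorem, on differentials that are
measurable with respect to conformal measures. We do not treat it here.

%***********************************************
\section{Ahlfors islands maps}\label{sec:islands}

\begin{dfn}\label{dfn:islands}
Let $X$ be a compact Riemann surface and $W\subset X$ a nonempty open set. A
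nonconstant holomorphic map $f:W\to X$ is an \emph{Ahlfors islands map} if some
integer $q$ has the following property. Whenever $O\subset X$ is a domain
meeting $\partial W$, $O_0$ is a component of $O\cap W$, and
$V_1,\dots,V_q\subset X$ are Jordan domains with pairwise disjoint closures, $f$
maps some subdomain of $O_0$ conformally onto one of the $V_i$.

The map is \emph{non-elementary} unless it is an automorphism of $X$.
\end{dfn}

From now on $f:W\to X$ is a non-elementary Ahlfors islands map. It is nonconstant
on every component of $W$, and hence open. A point lies in the \emph{Fatou set}
if it has a neighborhood on which the iterates are all defined and normal, or
which some $f^n$, $n\geq0$, sends into $X\setminus\overline W$. The remaining
points form the \emph{Julia set} $\jul(f)$, a closed subset of $\overline W$.

The islands property enters only through the following lemma.

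\begin{lem}\label{lem:cw}
Let $B$ be a connected Riemann surface, and let $\chi:B\to X$ be holomorphic and
nonconstant.
\begin{enumerate}
\item[(a)] Let $U$ be a component of $\chi^{-1}(W)$ and let $p\in B$ be a
boundary point of $U$. Then $\chi(p)\in\partial W$, and $f(\chi(U\cap N))$ is
dense in $X$ for every neighborhood $N$ of $p$.
\item[(b)] Let $\omega:B\to X$ be holomorphic. If $f\circ\chi$ is defined and
equal to $\omega$ on some nonempty open set, then $\chi(B)\subset W$ and
$f\circ\chi=\omega$ on all of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $U$ is open, and closed in $\chi^{-1}(W)$, we have
$\chi(p)\in\partial W$. Shrink $N$ so that $\chi:N\to\chi(N)$ is a proper map
between disks. Let $N_0$ be a component of $N\cap\chi^{-1}(W)$ that meets $U$.
Then $N_0\subset U$, and by properness $\chi(N_0)$ is a component of
$\chi(N)\cap W$. The domains $V_i$ of Definition \ref{dfn:islands} can be placed
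inside any nonempty open subset of $X$, so $f(\chi(N_0))$ is dense.

(b) By the identity theorem, $f\circ\chi=\omega$ on some component $U$ of
$\chi^{-1}(W)$. If $U\neq B$, then $U$ has a boundary point $p\in B$, and the
continuity of $\omega$ at $p$ contradicts (a).
\end{proof}

%***********************************************
\section{The conical set and rescaling}\label{sec:conical}

Give $X$ a conformal metric of constant curvature. We write $D(x,\delta)$ for
disks in this metric, $\D(z,r)$ for Euclidean disks, and $\D=\D(0,1)$. We use
the largest of the conical sets in \cite[Definition 3.1]{mr}, in which branching
is allowed.

\begin{dfn}\label{dfn:conical}
A point $z_0\in\jul(f)$ belongs to $\conical(f)$ if there are $\delta>0$,
$d\geq1$, integers $n_j\to\infty$ and simply connected domains $D_j\ni z_0$ such
that $f^{n_j}$ is defined on $D_j$ and maps it properly, with degree at most
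$d$, onto $D(f^{n_j}(z_0),\delta)$.
\end{dfn}

By the maximum principle we may decrease $\delta$, so we assume that disks of
radius $2\delta$ are embedded.

We use the theorems of Picard and Montel in the following forms. A nonconstant
holomorphic map $\C\to X$ omits at most two points, and it extends
holomorphically to $\Ch$ if it is finite-to-one. Holomorphic maps into $X$ that
omit a fixed nonempty open set form a normal family. We also need Zalcman's
lemma \cite{z}, whose proof uses only the compactness of the target; see
\cite{berteloot}.

\begin{fact}[Zalcman]\label{fact:z}
Let $(g_n)$ be a sequence of holomorphic maps $\D\to X$ that is not normal. Then
there are $m_j\to\infty$, points $z_j$ in a compact subset of $\D$, and positive
numbers $\rho_j\to0$ such that $g_{m_j}(z_j+\rho_jz)$ converges locally uniformly
to a nonconstant holomorphic map $\Psi:\C\to X$ with $\|\Psi'\|\leq1$.
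\end{fact}

We call $\Psi$ a \emph{Zalcman limit} of the sequence. The next lemma is
standard; compare \cite[Proposition 2.3]{h} and \cite[Fact 3.2]{mr}. We prove it
so as not to rely on the iteration theory of Ahlfors islands maps.

\begin{lem}\label{lem:rescale}
Suppose that $\jul(f)$ is infinite. Let $z_0\in\conical(f)$, and fix a local
coordinate in which $z_0=0$. Then there are positive numbers $r_j\to0$ such that,
along a subsequence, the maps $z\mapsto f^{n_j}(r_jz)$ are defined on $\D$ and
converge locally uniformly to a nonconstant map.
\end{lem}

\begin{proof}
We first show that the domains $D_j$ shrink.

\begin{claim}
No disk $U$ that meets $\jul(f)$ lies in infinitely many $D_j$.
\end{claim}

\begin{subproof}
Otherwise every iterate of $f$ is defined and at most $d$-to-one on $U$. The
iterates are not normal on $U$, so they have a Zalcman limit $\Psi$. By Hurwitz's
theorem, each value of $\Psi$ lies in some $f^m(U)$, so all the maps
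$f^n\circ\Psi$ are defined on $\C$. By the same theorem they are at most
$d$-to-one. They therefore extend to maps $\Ch\to X$ of degree at most $d$.
Lemma \ref{lem:cw}(b) gives $X=\Psi(\Ch)\subset W$. Thus $(\deg f)^n\leq d$ for
all $n$, and $f$ is an automorphism, contrary to our assumption.
\end{subproof}

Let $h_j:\D\to D_j$ be conformal with $h_j(0)=z_0$. A Zalcman limit of $(h_j)$
would take a value in $\jul(f)$, by Picard's theorem. So would a nonconstant
limit of a subsequence, namely the value $z_0$. In either case Hurwitz's theorem
contradicts the Claim. Hence $h_j\to z_0$ locally uniformly.

In our coordinate, put $r_j=|h_j'(0)|/8$, so that $r_j\to0$. By Koebe's
one-quarter theorem, $k_j(z)=h_j^{-1}(r_jz)$ maps $\D$ into $\D(0,1/2)$, and
$|k_j'(0)|=1/8$. We can write
\[
 f^{n_j}(r_jz)=u_j\circ b_j\circ k_j(z),
\]
where $u_j:\D\to D(f^{n_j}(z_0),\delta)$ is conformal with
$u_j(0)=f^{n_j}(z_0)$, and $b_j$ is a Blaschke product of degree at most $d$
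with $b_j(0)=0$. Along a subsequence, all three maps on the right have
nonconstant limits. For $u_j$ this holds because $X$ is compact. For $b_j$ it
holds because one Blaschke factor is $z$, while each of the others tends to an
automorphism of $\D$ or to a constant of modulus one.
\end{proof}

%***********************************************
\section{Invariant line fields and flat maps}\label{sec:flat}

As in \cite{mcm}, we regard a line field as a measurable Beltrami differential
$\mu=\mu(z)\,d\bar z/dz$ with $|\mu|=1$ on a set of positive area, its
\emph{support}, and $\mu=0$ elsewhere. Its pullback under a nonconstant
holomorphic map $\chi$ has coefficient $(\mu\circ\chi)\,\overline{\chi'}/\chi'$.
We fix a line field $\mu$ on $X$ that is \emph{invariant}, meaning that
$f^*\mu=\mu$ almost everywhere on $W$.

\begin{dfn}
A nonconstant holomorphic map $\chi$ from a domain $B\subset\C$ to $X$ is
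\emph{flat} if $\chi^*\mu=d\bar z/dz$ almost everywhere.
\end{dfn}

A flat map may have critical points. If $\chi$ is flat, then so is $f\circ\chi$
on each component of $\chi^{-1}(W)$, and so is $z\mapsto\chi(az+b)$ for real
$a\neq0$. The next lemma says that locally there is no other freedom.

\begin{lem}\label{lem:affine}
Let $\chi_1,\chi_2$ be flat, with $\chi_1(z_1)=\chi_2(z_2)$ and
$\chi_2'(z_2)\neq0$. Then $\chi_1=\chi_2\circ\gamma$ near $z_1$, where
$\gamma(z)=az+b$, $a\in\R\setminus\{0\}$ and $\gamma(z_1)=z_2$.
\end{lem}

\begin{proof}
The germ $\gamma=\chi_2^{-1}\circ\chi_1$ preserves $d\bar z/dz$. So the
holomorphic function $\gamma'$ is real, and therefore constant.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\chi_j\to\chi$ locally uniformly on a domain $B$, where all maps are
holomorphic and nonconstant. If the coefficients $\mu_j$ of $\chi_j^*\mu$ tend
to $1$ in $L^1_{\mathrm{loc}}(B)$, then $\chi$ is flat.
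\end{lem}

\begin{proof}
On a small disk about a non-critical point of $\chi$, the maps
$\sigma_j=\chi_j^{-1}\circ\chi$ are defined for large $j$ and tend to the
identity in $C^1$. There the coefficient of $\chi^*\mu=\sigma_j^*\chi_j^*\mu$
equals $(\mu_j\circ\sigma_j)\,\overline{\sigma_j'}/\sigma_j'$, which tends to $1$
in $L^1$.
\end{proof}

\begin{lem}\label{lem:exists}
If $\mu$ is supported on $\conical(f)$, then there is a flat map $\D\to X$.
\end{lem}

\begin{proof}
The Julia set has positive area, so it is infinite. Choose a Lebesgue point
$z_0\in\conical(f)$ of $\mu$ with $|\mu(z_0)|=1$, and a local coordinate in which
$z_0=0$ and $\mu(0)=1$. By invariance, the pullback of $\mu$ under the map
$z\mapsto f^{n_j}(r_jz)$ of Lemma \ref{lem:rescale} has coefficient $\mu(r_jz)$.
This tends to $1$ in $L^1(\D)$, so Lemma \ref{lem:limit} applies.
\end{proof}

%***********************************************
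\section{Flat maps and the boundary: Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Recall from \cite{milnor} that a rational map $f$ is a \emph{flexible Latt\`es
map} if $f\circ\Theta=\Theta\circ A$, where $\Theta$ is a holomorphic map of
degree two from a torus to $\Ch$, and $A(z)=az+b$ is an endomorphism of the torus
with $a\in\Z$ and $|a|\geq2$.

\begin{thm}\label{thm:flat}
Suppose that $\mu$ is supported on $\jul(f)$ and that there is a flat map
$\D\to X$. Then $W=X$, and $f$ is a linear torus endomorphism or a flexible
Latt\`es map.
\end{thm}

Together with Lemma \ref{lem:exists}, this gives Theorem \ref{thm:main}. We begin
by describing what would happen if a flat map reached $\partial W$.

\begin{lem}\label{lem:key}
Let $\chi$ be a flat map on a bounded domain $B$, and let $U\neq B$ be a
component of $\chi^{-1}(W)$. Then $B\setminus U$ is a single point, and the flat
map $g=f\circ\chi:U\to X$ takes every value in $X$ infinitely often.
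\end{lem}

\begin{proof}
Call a nonconstant affine map $\gamma$ a \emph{symmetry} if
\[
 \overline{\gamma(B)}\subset B,\qquad \gamma(U)\subset U,\qquad
 g\circ\gamma=g\ \text{ on }U.
\]
Symmetries are contractions, because $B$ is bounded, and they are closed under
composition.

\begin{claim}[Claim 1]
For each $p\in B\cap\partial U$ there are symmetries $\gamma_k$ that tend to the
constant $p$ uniformly on $B$.
\end{claim}

\begin{subproof}
Fix a disk $\D(z_*,2r)\subset U$ and a disk $N\subset B$ centered at $p$. By
Lemma \ref{lem:cw}(a) there are points $w_k\to p$ in $U\cap N$ and points
$z_k\in\D(z_*,r)$ with $g(w_k)=g(z_k)$. Moving them slightly, we may assume that
$g'(w_k)\neq0$. Lemma \ref{lem:affine} gives affine maps $\gamma_k$ with
$\gamma_k(z_k)=w_k$ and $g\circ\gamma_k=g$ near $z_k$.

The map $g\circ\gamma_k^{-1}$ is holomorphic on the disk
$\Delta_k=\D(w_k,r|\gamma_k'|)$, and it equals $f\circ\chi$ near $w_k$. By Lemma
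\ref{lem:cw}(b), $\chi$ maps the convex set $\Delta_k\cap N$ into $W$. As
$\chi(p)\notin W$, it follows that $p\notin\Delta_k$, that is,
\[
 r|\gamma_k'|\leq|w_k-p|\longrightarrow0.
\]
So $\gamma_k\to p$ uniformly on $B$, and $\overline{\gamma_k(B)}\subset B$ for
large $k$.

For these $k$, apply Lemma \ref{lem:cw}(b) on $U$ to the maps $\chi\circ\gamma_k$
and $g$. It shows that $\gamma_k(U)\subset\chi^{-1}(W)$ and that
$f\circ\chi\circ\gamma_k=g$ on $U$. The set $\gamma_k(U)$ is connected and
contains $w_k$, so it lies in $U$. Thus $\gamma_k$ is a symmetry.
\end{subproof}

\begin{claim}[Claim 2]
Any two symmetries $\alpha$ and $\beta$ commute.
\end{claim}

\begin{subproof}
We have $\alpha\circ\beta=\beta\circ\alpha+t$ for a constant $t$. Put
$t_n=(\alpha')^nt$, so that $t_n\to0$ and
\[
 \alpha^{n+1}\circ\beta=\alpha^n\circ\beta\circ\alpha+t_n .
\]
Both compositions are symmetries. Hence, for $n\geq1$,
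\begin{equation}\label{eq:period}
 f(\chi(w+t_n))=g(w)
\end{equation}
for all $w$ in the open subset $\alpha^n(\beta(\alpha(U)))$ of $\alpha(U)$. For
large $n$ we have $\alpha(U)+t_n\subset B$, and then Lemma \ref{lem:cw}(b)
extends \eqref{eq:period} to all of $\alpha(U)$. Fix $w\in\alpha(U)$. For large
$n$ we obtain $w+t_n\in U$ and $g(w+t_n)=g(w)$. The fibers of $g$ are discrete,
so $t=0$.
\end{subproof}

The set $B\cap\partial U$ is nonempty, so symmetries exist. Being commuting
contractions, they all have the same fixed point $p\in B$. By Claim 1, every
point of $B\cap\partial U$ equals $p$. Since $B\setminus\{p\}$ is connected, we
get $U=B\setminus\{p\}$.

Let $\gamma$ be a symmetry. The relation $g\circ\gamma=g$ shows that each value
of $g$ is taken infinitely often. It also shows that each value is taken on the
annulus $|\gamma'|\rho\leq|z-p|\leq\rho$, for any fixed small $\rho>0$. So $g(U)$
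is compact as well as open, and therefore equals $X$.
\end{proof}

The two conclusions of the lemma contradict each other once it is applied a
second time.

\begin{prop}\label{prop:boundary}
No flat map takes a value in $\partial W$.
\end{prop}

\begin{proof}
Suppose that $\chi$ is flat on a disk $B$ and that $\chi(B)$ meets $\partial W$.
As $\chi$ is open, $\chi^{-1}(W)$ is a nonempty proper subset of $B$. Lemma
\ref{lem:key} gives a flat map $g:B\setminus\{p\}\to X$ that takes every value
infinitely often. Then $g^{-1}(W)$ is nonempty and omits infinitely many points
of $B\setminus\{p\}$. This contradicts Lemma \ref{lem:key}, applied to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
The image of a flat map $\chi$ is an open set on which $|\mu|=1$ almost
everywhere. It therefore lies in the closed set $\jul(f)\subset\overline W$, and
by Proposition \ref{prop:boundary} it lies in $W$. So $f\circ\chi$ is flat on the
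whole domain of $\chi$. By induction, and because the image of $\chi$ lies in the
Julia set, we obtain:
\begin{enumerate}
\item[($*$)] for every flat map $\chi$, the maps $f^n\circ\chi$ are defined and
flat on the domain of $\chi$, and they do not form a normal family.
\end{enumerate}
Let $\Psi:\C\to X$ be a Zalcman limit of such a sequence. It satisfies
$\|\Psi'\|\leq1$, and it is flat by Lemma \ref{lem:limit}.

Let $\Gamma$ be the group of affine maps $\gamma$ with real slope and
$\Psi\circ\gamma=\Psi$. By Lemma \ref{lem:affine} and the identity theorem,
\begin{equation}\label{eq:fibers}
 \text{the fiber of $\Psi$ over a non-critical value is a single $\Gamma$-orbit.}
\end{equation}
As $\Psi$ is nonconstant, $\Gamma$ contains no contraction, so all slopes are
$\pm1$. After precomposing $\Psi$ with a translation, we thus have
\[
 \Gamma=\{z\mapsto z+\lambda:\lambda\in P\}\qquad\text{or}\qquad
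 \Gamma=\{z\mapsto\pm z+\lambda:\lambda\in P\},
\]
where $P$ is the discrete group of periods of $\Psi$.

The flat maps $f\circ\Psi$ and $\Psi$ share a non-critical value, by Picard's
theorem. Hence Lemma \ref{lem:affine} gives
\begin{equation}\label{eq:semi}
 f\circ\Psi=\Psi\circ A,\qquad A(z)=az+b,\quad a\in\R .
\end{equation}
Here $|a|>1$. Otherwise the maps $f^n\circ\Psi=\Psi\circ A^n$ would have uniformly
bounded derivatives, contrary to ($*$).

\begin{claim}
$P$ is a lattice.
\end{claim}

\begin{subproof}
If not, $P$ lies in a real line $L$ through $0$. The function $y(z)=\dist(z,L)$
is then $\Gamma$-invariant, and $y(A(z))\geq|a|\,y(z)-|b|$. So for large $T$ the
map $A$ sends $\{y>T\}$ into itself. By \eqref{eq:fibers}, the open sets
$\Psi(\{y>T\})$ and $\Psi(\{y<T\})$ are disjoint. Thus the maps $\Psi\circ A^n$
omit a fixed open set on $\{y>T\}$. By Montel's theorem they are normal there,
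contrary to ($*$).
\end{subproof}

So $\Psi$ descends to a holomorphic map $\Theta:\C/P\to X$. It is onto, and hence
$W=X$. For $\lambda\in P$, equation \eqref{eq:semi} gives
$\Psi(A(z)+a\lambda)=\Psi(A(z))$. Thus $aP\subset P$, so that $A$ descends to
$\C/P$ and the real number $a$ is an integer.

If $\Gamma$ consists of translations, then $\Theta$ has degree one by
\eqref{eq:fibers}. It conjugates $f$ to the torus endomorphism $A$, which is
linear once the origin is placed at a fixed point. Otherwise $\Theta$ has degree
two and identifies $X$ with $(\C/P)/\{\pm1\}\cong\Ch$, and $f$ is a flexible
Latt\`es map. This proves Theorem \ref{thm:flat}, and with it Theorem
\ref{thm:main}.
\end{proof}

\subsection*{Further remarks}
From Definition \ref{dfn:islands} we used only that each $f(O_0)$ is dense in
$X$. For a transcendental meromorphic function this is the Casorati--Weierstrass
theorem, so Ahlfors' theory is not needed in that case. Mayer and Rempe make a
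similar observation at the end of \cite[Section 6]{mr}.

The second application of Lemma \ref{lem:key} is where it matters that $f$ maps
into the surface containing $W$. Consider the projection of $\C\setminus\{0\}$
onto the torus $(\C\setminus\{0\})/2^{\Z}$. It has the islands property at $0$,
the horizontal line field descends under it, and it has the contracting symmetry
$z\mapsto z/2$. It therefore behaves exactly like the map $g$ of Lemma
\ref{lem:key}. This example also satisfies the hypotheses of
\cite[Proposition 6.4]{mr}, as stated in the December 2010 version, although its
domain is not $\C$. So the approach through Poincar\'e functions has to exclude
this case as well.

\begin{thebibliography}{BGHR}

\bibitem[Bea]{beardon}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in
Mathematics 91, Springer, 1983.

\bibitem[Ber]{berteloot}
F.~Berteloot, \emph{M\'ethodes de changement d'\'echelles en analyse complexe},
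Ann. Fac. Sci. Toulouse Math. (6) \textbf{15} (2006), 427--483.

\bibitem[BGHR]{bghr}
X.~Buff, T.~Gauthier, V.~Huguin and J.~Raissy, \emph{Entire or rational maps with
integer multipliers}, arXiv:2212.03661.

\bibitem[E]{ep}
A.~L. Epstein, \emph{Towers of finite type complex analytic maps}, Ph.D. thesis,
City University of New York, 1993.

\bibitem[GKS]{gks}
J.~Graczyk, J.~Kotus and G.~\'Swi\k{a}tek, \emph{Non-recurrent meromorphic
functions}, Fund. Math. \textbf{182} (2004), 269--281.

\bibitem[H]{h}
P.~Ha\"{\i}ssinsky, \emph{Rigidity and expansion for rational maps}, J. London
Math. Soc. (2) \textbf{63} (2001), 128--140.

\bibitem[MSS]{mss}
R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[MM]{mm}
G.~J. Martin and V.~Mayer, \emph{Rigidity in holomorphic and quasiregular
dynamics}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4349--4363.

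\bibitem[MR]{mr}
V.~Mayer and L.~Rempe, \emph{Rigidity and absence of line fields for meromorphic
and Ahlfors islands maps}, Ergodic Theory Dynam. Systems \textbf{32} (2012),
1691--1710. Numbering follows arXiv:1012.4951, December 2010.

\bibitem[McM]{mcm}
C.~T. McMullen, \emph{Complex dynamics and renormalization}, Annals of
Mathematics Studies 135, Princeton University Press, 1994.

\bibitem[Mi]{milnor}
J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur.
Math. Soc., 2006, 9--43.

\bibitem[RvS]{rvs}
L.~Rempe and S.~van Strien, \emph{Absence of line fields and Ma\~n\'e's theorem
for nonrecurrent transcendental functions}, Trans. Amer. Math. Soc. \textbf{363}
(2011), 203--228.

\bibitem[S]{schwick}
W.~Schwick, \emph{Repelling periodic points in the Julia set}, Bull. London Math.
Soc. \textbf{29} (1997), 314--316.

\bibitem[Z]{z}
L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math.
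Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
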